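\documentclass[12pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathcal R}
\newcommand{\Cost}{\mathcal C}

\begin{document}

\title{Group Testing in Two Stages:\\ the price of the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEcompsoctitleabstractindextext{%
\begin{abstract}
We study the identification, with certainty and in two stages, of at most $d$ defectives among $N$ items. When the defectives are random, M\'ezard and Toninelli showed that the optimal number of tests, in units of $d\log(N/d)$, tends to $1/(\log 2)^2$. When they are chosen by an adversary, the best known algorithms achieve $e$. We prove that the worst case is more expensive: there is an absolute $\delta>0$ such that, for $d=N^{1-\beta}$ and any $\beta\in(0,1)$, every deterministic algorithm has constant at least $1/(\log 2)^2+\delta$. Hence randomization lowers the leading constant even when no error is allowed. Furthermore we determine the sharp constant over all designs with small overlaps, a class which contains the usual random designs and every design of girth at least $6$. This constant is $e$. Whether designs with large overlaps can beat $e$ is left open.
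\end{abstract}
\begin{IEEEkeywords}
Group testing, two-stage algorithms, list-disjunct matrices
\end{IEEEkeywords}}

\maketitle
\IEEEdisplaynotcompsoctitleabstractindextext

\section{Introduction}

In {\sl Group Testing} a population contains a few unknown {\sl defective} items. One may select any subset, called a {\sl pool}, and learn whether it contains a defective. The method goes back to Dorfman's proposal for blood screening \cite{Dorfman}. It is now used in the screening of DNA libraries, in communications and in data stream algorithms; see \cite{book,survey}. In this paper all tests are answered correctly, and the defectives must be identified with certainty.

Two distinctions organize the subject. The first concerns the defective set. In {\sl probabilistic} group testing it is random and one counts tests on average. In {\sl combinatorial} group testing only a bound $d$ on its size is known, and one counts tests in the worst case. The second concerns the number of {\sl stages}, that is, of rounds of tests performed in parallel. One stage is very expensive if errors are excluded \cite{DR}, whereas two stages already give the optimal order $d\log(N/d)$ for $N$ items \cite{Vaccaro,EGH}. For two stages the question is therefore the leading constant.

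M\'ezard and Toninelli \cite{MT} answered it in the probabilistic setting. Their lower bound rests on the FKG inequality: for random defectives, the events that different pools are positive are positively correlated. In the combinatorial setting the question has remained open. An adversary would like to choose defectives which share no pool, so that they make as many pools positive as possible. Against a random design this is easy. Against a given design it calls for a {\sl negatively} correlated choice, after which the FKG inequality no longer applies. We give two ways of making such a choice, which lead to our two lower bounds.

\section{Notation and results}
\label{results}

There are $N$ items and an unknown set $D$ of at most $d$ defectives. A {\sl two-stage algorithm} first tests $M$ fixed pools, which form its {\sl design}. It then tests an arbitrary family of pools, chosen according to the first outcomes, and must determine $D$. We denote by $W(N,d)$ the minimum, over deterministic two-stage algorithms, of the total number of tests in the worst case. Logarithms are natural, and
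\[
\ell:=\log(N/d).
\]
We regard a pool $a$ as a set of items and write $\partial v$ for the family of first-stage pools containing item $v$. A set $D$ {\sl covers} $v$ if it meets every pool of $\partial v$.

Our first result holds with no restriction on the design.

\begin{theorem}
\label{general}
There are absolute constants $\delta>0$ and $K$ such that, whenever $\ell\ge K$ and $d\ge K\ell^4$,
\begin{equation}
W(N,d)\ge\Big(\frac1{(\log 2)^2}+\delta\Big)\,d\ell .
\end{equation}
\end{theorem}

The hypotheses hold for large $N$ if $d=\lfloor N^{1-\beta}\rfloor$ with $\beta\in(0,1)$, and also if $d=\lfloor pN\rfloor$ with $p$ small and fixed. These correspond to the two limits considered in \cite{MT}.

Now fix $\beta\in(0,1)$, let $d=\lfloor N^{1-\beta}\rfloor$ and $N\to\infty$. We say that a sequence of designs has {\sl small overlaps} if
\begin{itemize}
\item[(O1)] any two items lie together in at most $k$ pools, where $k=o(\ell/\log\ell)$;
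\item[(O2)] for some fixed $\rho>0$, any two pools have at most $(N/d)^{1-\rho}$ items in common.
\end{itemize}
For comparison, in the standard designs an item lies in $\Theta(\ell)$ pools and a pool has $\Theta(N/d)$ items. No regularity of the degrees is assumed. Every design whose bipartite graph has girth at least $6$, as in the optimal construction of \cite{MT}, has small overlaps.

\begin{theorem}
\label{sharp}
Let $\beta\in(0,1)$ and $d=\lfloor N^{1-\beta}\rfloor$. Two-stage algorithms whose designs have small overlaps need at least $(e-o(1))\,d\ell$ tests in the worst case.
\end{theorem}

The matching upper bound, and its randomized counterpart, follow from known constructions. We include them because we need to check the overlap conditions.

\begin{theorem}
\label{upper}
Let $\beta\in(0,1)$ and $d=\lfloor N^{1-\beta}\rfloor$.

(a) There are deterministic two-stage algorithms with small overlaps which use at most $(e+o(1))\,d\ell$ tests. If $\beta<1/2$ their designs can be taken of girth at least $6$.

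(b) There are randomized two-stage algorithms which never err and which, for every $D$ with $|D|\le d$, use at most $(1/(\log 2)^2+o(1))\,d\ell$ tests on average.
\end{theorem}

Thus $e$ is the exact worst-case constant for designs with small overlaps, and also for designs of girth at least $6$ when $\beta<1/2$. Theorems \ref{general} and \ref{upper}(b) show that no deterministic algorithm matches the randomized ones.

The previous bounds on $W(N,d)/(d\ell)$ were as follows. The constant $e$ was obtained for fixed large $d$ by Cheng and Du \cite{ChengDu}, and from random list-decoding superimposed codes by D'yachkov, Vorobyev, Polyanskii and Shchukin \cite{DVPS}. On the other side, counting outcomes gives $1/\log 2$; Vorobyev \cite{Vorobyev} lists its improvement, for a fixed number of defectives, as an open problem. For growing $d$ the argument of \cite{MT} also applies to the worst case and gives $1/(\log 2)^2$, as we recall in Section \ref{tools}. A uniformly random defective set cannot give more, because of Theorem \ref{upper}(b). To our knowledge Theorems \ref{general} and \ref{sharp} are the first bounds beyond this barrier. Their proofs use only that no set of $(1-o(1))d$ items covers more than $O(d\ell)$ items, so they are also lower bounds for list-disjunct matrices.

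We do not determine the constant for arbitrary designs, and our $\delta$ is not explicit. We expect the answer to be $e$.

The paper is organized as follows. Section \ref{tools} contains three lemmas common to both lower bounds. Theorem \ref{general} is proved in Section \ref{arbitrary}, Theorem \ref{sharp} in Section \ref{small}, and Theorem \ref{upper} in Section \ref{random}.

\section{Random sets which cover many items}
\label{tools}

In Sections \ref{tools}--\ref{small} we consider a sequence of algorithms with $\ell\to\infty$ and $d/\ell^4\to\infty$, each using at most $3d\ell$ tests in the worst case. Put
\[
r:=\lceil d^{3/4}\rceil,\qquad m:=d-2r .
\]
A random set of items $\D$ is {\sl admissible} if $\Prob(|\D|>m+r)\le e^{-\ell}$. A {\sl Poisson sample} of intensity $\lambda$ contains independent Poisson numbers of copies of the items $i$, with means $\lambda(i)$. A Poisson variable of mean at most $m$ exceeds $m+r$ with probability at most $e^{-\sqrt d/2}=o(e^{-\ell})$. Hence Poisson samples of total intensity at most $m$ are admissible.

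For a probability distribution $\pi$ on the items, with entropy $H(\pi)$, define
\[
\Delta(\pi):=\log N-H(\pi),\qquad
\Cost(\pi,\D):=-\sum_v\pi(v)\log\Prob(\D\text{ covers }v).
\]
Given a scale $n>0$, the {\sl load} of pool $a$ is $c_a(\pi):=n\,\pi(a)$. Finally let
\[
\kappa:=\log 2,\qquad g(c):=-\log(1-e^{-c}),\qquad \varphi(c):=c\,g(c).
\]
The function $\varphi$ tends to $0$ at $0$ and at $\infty$. It attains its maximum $\kappa^2$ only at $c=\kappa$. We have $g(\kappa)=\kappa$, $g'(\kappa)=-1$ and $\varphi''(\kappa)=2\kappa-2<0$.

\begin{Lemma}
\label{cost}
For every $\pi$ and every admissible $\D$,
\[
\Cost(\pi,\D)\ge \ell-\Delta(\pi)-\log(5\ell).
\]
\end{Lemma}

\begin{Lemma}
\label{harris}
A Poisson sample of intensity $\lambda$ meets all the pools of a family $F$ with probability at least $\prod_{a\in F}(1-e^{-\lambda(a)})$.
\end{Lemma}

\begin{Lemma}
\label{regular}
Let $0<\eta\le1$ and $\psi(c):=\eta c/(1+c)$. Let $\mu$ maximize
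\[
J(\pi):=H(\pi)-\frac1n\sum_a\psi(c_a(\pi)),
\]
and write $c_a=c_a(\mu)$.

(a) For every item $i$ we have $\mu(i)\le N^{-1}e^{2\eta M/n}$. In particular $\Delta(\mu)\le2\eta M/n$.

(b) If $0\le f_a\le\eta/(1+c_a)^2$ for all $a$, and $f(i):=\sum_{a\in\partial i}f_a$, then
\[
\log\E_\mu e^{f}\le\frac1n\sum_a\Big(c_af_a+\frac{(1+c_a)^3}{\eta}f_a^2\Big).
\]
\end{Lemma}

Lemma \ref{harris} is the Harris--FKG inequality \cite{Harris,FKG} for increasing functions of independent variables. Take $n=m$ and let $\D$ be a Poisson sample of intensity $m\nu$, for a distribution $\nu$. The first two lemmas give
\begin{equation}
\label{fkg}
\ell-\Delta(\pi)-o(\ell)\le\frac1m\sum_a c_a(\pi)\,g(c_a(\nu)).
\end{equation}
With $\pi$ and $\nu$ uniform this yields $M\ge(1-o(1))m\ell/\kappa^2$, which is in essence the argument of \cite{MT}.

Lemma \ref{regular} replaces the uniform distribution by one with good concentration. Passing to an extremal subfamily to gain regularity is familiar from the sunflower problem \cite{ALWZ}. The step from entropy to exponential moments is the duality of \cite{CCE}.

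\subsection{Proof of Lemma \ref{cost}}

Let $|D|\le d-r$ and let $U$ be the set of items outside $D$ which are covered by $D$. All the sets $D\cup Q$ with $Q\subset U$ and $|Q|\le r$ give the same first outcomes. They must therefore be distinguished by the second-stage pools which avoid $D$. So, for each $v\in U$ and any $r-1$ or fewer other items of $U$, one of these pools contains $v$ and none of the others. Bassalygo's bound \cite{DR,book} states that a family with this property has at least $\min(|U|,r(r+1)/2)$ pools. Since $r^2/2>3d\ell$, we get $|U|\le3d\ell$.

An admissible set thus covers on average at most $d+3d\ell+Ne^{-\ell}\le5d\ell$ items. Write $P_v=\Prob(\D\text{ covers }v)$. Jensen's inequality gives
\[
\log(5d\ell)\ge\log\sum_vP_v\ge H(\pi)+\sum_v\pi(v)\log P_v .
\]
\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{regular}}

The entropy has infinite slope at the boundary of the simplex, so $\mu$ has full support. Stationarity gives
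\[
\mu(i)=Z^{-1}\exp\Big(-\sum_{a\in\partial i}\psi'(c_a)\Big),\qquad
H(\mu)=\log Z+\frac1n\sum_ac_a\psi'(c_a).
\]
Comparison with the uniform distribution gives $H(\mu)\ge\log N-\eta M/n$. As $0\le c\,\psi'(c)\le\eta$, we obtain $\log Z\ge\log N-2\eta M/n$, and (a) follows.

Let $\pi$ be any distribution, with loads $c'_a$. By the formula for $\mu$,
\[
0\ge J(\pi)-J(\mu)=-\mathrm{KL}(\pi\|\mu)+\frac1n\sum_a\big[\psi(c_a)+\psi'(c_a)(c'_a-c_a)-\psi(c'_a)\big],
\]
where $\mathrm{KL}$ is the relative entropy. The bracket equals $\eta(c'_a-c_a)^2/((1+c_a)^2(1+c'_a))$. For $\pi$ proportional to $\mu e^f$ we have $\log\E_\mu e^f=\E_\pi f-\mathrm{KL}(\pi\|\mu)$, and so
\[
\log\E_\mu e^f\le\frac1n\sum_a\Big[f_ac'_a-\frac{\eta\,(c'_a-c_a)^2}{(1+c_a)^2(1+c'_a)}\Big].
\]
For $s>0$ and $0\le h\le1$,
\[
\sup_{x>-s}\Big(hx-\frac{x^2}{s+x}\Big)=s\big(1-\sqrt{1-h}\big)^2\le sh^2 .
\]
We apply this with $s=1+c_a$, $x=c'_a-c_a$ and $h=f_a(1+c_a)^2/\eta$ to get (b).\hfill$\blacksquare$

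\section{Lower bound on $W(N,d)$ for arbitrary designs}
\label{arbitrary}

If Theorem \ref{general} fails, there is a sequence of algorithms as in Section \ref{tools} with $M\le(1+o(1))d\ell/\kappa^2$. Take $n=m$. By (\ref{fkg}),
\begin{equation}
\label{extremal}
M/m=(1+o(1))\,\ell/\kappa^2 .
\end{equation}
We assume this throughout the section. We show that it forces the pools to be almost uncorrelated. An adversary can then gain by drawing a small batch of defectives first, and letting half of the remaining ones avoid the pools of this batch.

\begin{Lemma}
\label{setup}
There are a distribution $\pi$, a family $\R$ of $M-o(M)$ pools, a number $\Lambda=O(\ell)$ and an absolute constant $\alpha\in(0,1)$ with the following properties. Write $c_a=c_a(\pi)$ and $R(u)=\partial u\cap\R$.

(a) $\Delta(\pi)=o(\ell)$, and $c_a=\kappa+o(1)$ uniformly over $a\in\R$.

(b) $|R(u)|\le\Lambda$ for every $u$ in the support of $\pi$.

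(c) Let $\Phi(y):=e^{\alpha y}-1-\alpha y$. For $f:\R\to[0,1]$ with $\|f\|_1\le\Lambda^2$, and $f(u):=\sum_{a\in R(u)}f_a$,
\[
\E_\pi\Phi(f)\le4\Big(\frac{\|f\|_2^2}{m}+\frac{\|f\|_1^2}{m^2}\Big).
\]
\end{Lemma}

From now on $1/2\le c_a\le1$ on $\R$. We say that $u$ {\sl meets} $v$ if $I(u,v):=|R(u)\cap R(v)|\ge1$, and we set
\begin{align*}
\lambda(u)&:=m\,\pi\{w:\ w\text{ meets }u\},\\
\omega(u,v)&:=m\,\pi\{w:\ w\text{ meets }u\text{ and }v\},\\
\omega_a(u,v)&:=m\,\pi\{w\notin a:\ w\text{ meets }u\text{ and }v\}.
\end{align*}
Unless stated otherwise, $u$ and $v$ are independent with law $\pi$. We write $\E_{u,v\in a}$ when both are conditioned to lie in $a$, and $\langle\cdot\rangle$ for the average over $a\in\R$.

Fix a small $\varepsilon>0$ and let $A$ be a Poisson sample of intensity $\varepsilon m\pi$. Let $\Prob_v$ be the law of this sample when the intensity is doubled on the items which meet $v$. For $a\in\R$, let $\E_a$ denote the following expectation: draw $v$ from $\pi$ conditioned on $v\in a$, then draw $A$ from $\Prob_v$ conditioned on $A\cap a=\emptyset$.

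\begin{Lemma}
\label{batch}
Suppose that to each value of $A$ we associate an intensity of total mass at most $(1-\varepsilon)m$, which gives each pool $a$ a mass $t_a(A)\ge c_a/4$. Then
\begin{equation}
\label{master}
1-o(1)\le\varepsilon(2\kappa-1)\Big(1-\frac m\ell\,\Prob(I\ge2)\Big)+\frac{e^{-2\varepsilon\kappa}}{\kappa}\big\langle\E_a\,g(t_a)\big\rangle .
\end{equation}
\end{Lemma}

\begin{Lemma}
\label{triangles}
Suppose that $m^2\,\Prob(I\ge2)=o(M)$ and $\varepsilon\le\alpha/8$. Let $\sigma_a:=\E_{u,v\in a}\big(e^{\varepsilon\omega_a(u,v)}-1\big)$. Then
\[
\langle\sigma_a\rangle=o(1)\qquad\text{and}\qquad\E\big(e^{\varepsilon\omega(u,v)}-1\big)=o(1).
\]
\end{Lemma}

\begin{IEEEproof}[Proof of Theorem \ref{general}]
Suppose that in Lemma \ref{batch} we have
\begin{equation}
\label{tbar}
\big\langle\E_a|t_a-\bar t\,|\big\rangle=o(1),\qquad \bar t=\kappa\big(1-\varepsilon+\varepsilon\gamma+O(\varepsilon^2)\big),
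\end{equation}
for a constant $\gamma$. The function $g$ is Lipschitz on $[1/8,\infty)$, and $g(\bar t\,)/\kappa=1+\varepsilon(1-\gamma)+O(\varepsilon^2)$. Hence (\ref{master}) becomes
\begin{equation}
\label{firstorder}
\varepsilon\gamma+\varepsilon(2\kappa-1)\frac m\ell\,\Prob(I\ge2)\le O(\varepsilon^2)+o(1),
\end{equation}
with an absolute constant in $O(\varepsilon^2)$.

We first use the intensity $(1-\varepsilon)m\pi$, for which (\ref{tbar}) holds with $\gamma=0$. Since $2\kappa>1$ and $\varepsilon$ is arbitrary, (\ref{firstorder}) gives $m\,\Prob(I\ge2)=o(\ell)$. By (\ref{extremal}), Lemma \ref{triangles} applies.

For the second choice, put
\[
\theta(u):=e^{\varepsilon\lambda(u)}\,\mathbf 1\{\text{no item of }A\text{ meets }u\},\qquad
G:=\Big\{\sum_u\pi(u)\theta(u)\le1+2\varepsilon^2\Big\},
\]
and use the intensity
\[
\big(\tfrac12-\varepsilon-\varepsilon^2\big)m\pi(u)+\tfrac12m\pi(u)\theta(u)\mathbf 1_G .
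\]
Its total mass is at most $(1-\varepsilon)m$, and
\[
t_a=\big(\tfrac12-\varepsilon-\varepsilon^2\big)c_a+b_a\mathbf 1_G,\qquad b_a:=\tfrac12m\sum_{u\in a}\pi(u)\theta(u).
\]

Under the original law of $A$, the variable $\theta(u)$ has mean $1$, and $\theta(u)\theta(v)$ has mean $e^{\varepsilon\omega(u,v)}$. By Lemma \ref{triangles} and Chebyshev's inequality, $G$ fails with probability $o(1)$. Adding items to $A$ can only decrease $\theta$, so the same bound holds under every $\Prob_v$. It also holds under $\E_a$, where we condition on an event of probability $e^{-2\varepsilon c_a}\ge1/2$.

Let $a\in\R$ and $u,u',v\in a$. Under $\Prob_v$ conditioned on $A\cap a=\emptyset$, the items which meet $u$ have total intensity $\varepsilon(\lambda(u)-c_a+\omega_a(u,v))$. Those which meet $u$ or $u'$ have total intensity at least $\varepsilon(\lambda(u)+\lambda(u')-2c_a-\omega_a(u,u'))$. With $\bar b_a:=c_ae^{\varepsilon c_a}/2$, this gives
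\[
\E_ab_a=\bar b_a\,\E_{u,v\in a}e^{-\varepsilon\omega_a(u,v)}\ge\bar b_a(1-\sigma_a),\qquad
\E_ab_a^2\le\bar b_a^2(1+\sigma_a).
\]
Therefore $\E_a(b_a-\bar b_a)^2\le3\bar b_a^2\sigma_a$. By Lemma \ref{triangles}, condition (\ref{tbar}) holds with
\[
\bar t=\big(\tfrac12-\varepsilon-\varepsilon^2\big)\kappa+\tfrac12\kappa e^{\varepsilon\kappa},
\]
that is, with $\gamma=\kappa/2$. For a small fixed $\varepsilon$ this contradicts (\ref{firstorder}).
\end{IEEEproof}

\subsection{Proof of Lemma \ref{setup}}

In this proof $\langle\cdot\rangle$ is the average over all $M$ pools. We say that loads {\sl tend to $\kappa$} if all but $o(M)$ of them equal $\kappa+o(1)$.

Let $\mu_0$ be the uniform distribution, with loads $c^0_a$. By (\ref{fkg}) and (\ref{extremal}) we have $\langle\varphi(c_a^0)\rangle\ge\kappa^2-o(1)$. So the $c^0_a$ tend to $\kappa$.

For small $s>0$ put $\eta=s\kappa(1+\kappa)^2$ and
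\[
\Gamma(c):=c\,g\big((1-s)c+s\kappa\big)-\psi(c).
\]
The value of $\eta$ is chosen so that $\Gamma'(\kappa)=0$. As $s\to0$, $\Gamma$ tends to $\varphi$ in $C^2$ near $\kappa$. Moreover $\Gamma(c)\le\varphi((1-s)c)/(1-s)$ for all $c$. We can therefore fix an absolute $s$ such that, outside any neighbourhood of $\kappa$, the supremum of $\Gamma$ is strictly less than $\Gamma(\kappa)=\kappa^2-\psi(\kappa)$.

Let $\mu$ be given by Lemma \ref{regular} for this $\eta$, with loads $c^1_a$. From $J(\mu)\ge J(\mu_0)$ we get
\begin{equation}
\label{deficit}
\Delta(\mu)\le\frac Mm\big(\psi(\kappa)-\langle\psi(c^1_a)\rangle+o(1)\big).
\end{equation}
Apply (\ref{fkg}) to $\mu$ and $\nu=(1-s)\mu+s\mu_0$. Each term $c_a^1g((1-s)c_a^1+sc_a^0)$ is at most $\kappa^2/(1-s)$. When $c_a^0=\kappa+o(1)$, replacing $c^0_a$ by $\kappa$ changes it by $o(1)$, uniformly in $c_a^1$. Together with (\ref{extremal}) and (\ref{deficit}) this gives
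\[
\langle\Gamma(c^1_a)\rangle\ge\Gamma(\kappa)-o(1).
\]
Hence the $c^1_a$ tend to $\kappa$, and (\ref{deficit}) gives $\Delta(\mu)=o(\ell)$.

Set $\alpha=\eta/4$ and let $s(u)$ be the number of pools $a\in\partial u$ with $c^1_a\le1$. By Lemma \ref{regular}(b), $\E_\mu e^{\alpha s(u)}\le e^{O(\ell)}$. So there is $\Lambda=O(\ell)$ with
\[
\mu\big(s(u)>\Lambda+x\big)\le e^{-\ell-\alpha x}\qquad(x\ge0).
\]
Let $\pi$ be $\mu$ conditioned on $s(u)\le\Lambda$. The discarded items contribute $o(m)$ to the total load of the pools with $c_a^1\le1$, so the loads of $\pi$ also tend to $\kappa$. If their mass is $z$, they contribute at least $z\log z\ge-1$ to the sum $\Delta(\mu)=\sum_i\mu(i)\log(N\mu(i))$. Hence $\Delta(\pi)=o(\ell)$. Take for $\R$ a family of $M-o(M)$ pools with $c_a^1\le1$ and $c_a(\pi)=\kappa+o(1)$. Then (a) and (b) hold.

For (c), put $x=\alpha\E_\mu f\le\|f\|_1/m$ and $y=\|f\|_2^2/m$. Both are at most $\Lambda^2/m=o(1)$. Lemma \ref{regular}(b) gives $\E_\mu e^{\alpha f}\le e^{x+y}$, whence
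\[
\E_\mu\Phi(f)\le e^{x+y}-1-x\le2y+2x^2 .
\]
Finally $\Phi\ge0$ and $\pi\le2\mu$.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{batch}}

Let $\D$ be the union of $A$ and a Poisson sample with the associated intensity. Its size is dominated by a Poisson variable of mean $m$, so it is admissible. By Lemma \ref{harris}, given $A$, it covers $v$ with probability at least
\[
\prod_{a\in\partial v:\ A\cap a=\emptyset}\big(1-e^{-t_a(A)}\big).
\]
The relative entropy of $\Prob_v$ with respect to the original law of $A$ is $\varepsilon\lambda(v)(2\kappa-1)$. Changing the measure and using Jensen's inequality,
\[
-\log\Prob(\D\text{ covers }v)\le\varepsilon(2\kappa-1)\lambda(v)+\sum_{a\in\partial v}\E_{\Prob_v}\big[\mathbf 1\{A\cap a=\emptyset\}\,g(t_a)\big].
\]
We average this over $v\sim\pi$. For the first term,
\[
\E\lambda(v)=m\,\Prob(I\ge1)\le m\,\E I-m\,\Prob(I\ge2),\qquad m\,\E I=\frac1m\sum_{a\in\R}c_a^2=\ell+o(\ell).
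\]
A pool $a\notin\R$ contributes at most $c_ag(c_a/4)/m\le4\kappa^2/m$, so these pools contribute $o(\ell)$ in total. A pool $a\in\R$ contributes exactly $c_ae^{-2\varepsilon c_a}\E_ag(t_a)/m$. Now (\ref{master}) follows from Lemma \ref{cost}, Lemma \ref{setup}(a) and (\ref{extremal}).\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{triangles}}

We use Lemma \ref{setup}(c) repeatedly. Note that $y^2$, $y^4$ and $y^2e^{\alpha y/2}$ are all $O(\Phi(y))$ on $[0,\infty)$, and that $\Lambda^4=o(m)$.

Taking for $f$ the indicator of $R(u)$ gives $m^2\E I^4=O(M)$. For distinct $a,b\in\R$ let $c_{ab}:=m\pi(a\cap b)$. By the Cauchy--Schwarz inequality and the hypothesis,
\begin{equation}
\label{pairs}
\sum_{a\ne b}c_{ab}^2=m^2\,\E[I(I-1)]=o(M).
\end{equation}

For $u$ in the support of $\pi$ define $f^u:\R\to[0,1]$ by
\[
f^u_b:=m\,\pi\{w\in b:\ w\text{ meets }u\}.
\]
Then $\|f^u\|_1\le\Lambda\,\lambda(u)\le\Lambda^2$, and $f^u_b=c_b$ for $b\in R(u)$. For $b\notin R(u)$ we have $f_b^u\le\sum_{a\in R(u)}c_{ab}$. For each $b$ we apply Lemma \ref{setup}(c) to the function $a\mapsto c_{ab}\mathbf 1\{a\ne b\}$, whose $1$-norm is at most $\Lambda$. Summing over $b$ and using (\ref{pairs}),
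\begin{equation}
\label{offdiag}
\E\sum_{b\notin R(u)}(f^u_b)^2=O\Big(\frac1m\sum_{a\ne b}c_{ab}^2+\frac{M\Lambda^2}{m^2}\Big)=o(\ell).
\end{equation}
In particular $\E\|f^u\|_2^2=O(\ell)$. Put
\[
X:=\sum_{b\in R(v)\setminus R(u)}f_b^u,\qquad Y:=\sum_{b\in R(v)}f^u_b\ \ge\ X+I/2 .
\]
Lemma \ref{setup}(c), applied to $v$ for each fixed $u$, and (\ref{offdiag}) give
\begin{equation}
\label{XY}
m^2\,\E X^2=o(M),\qquad m^2\,\E\Phi(Y)=O(M).
\end{equation}

For $a\in R(u)\cap R(v)$ we have $\omega_a(u,v)\le\sum_{b\in R(v)\setminus\{a\}}f^u_b\le X+I-1$. Therefore
\[
\sum_{a\in\R}c_a^2\sigma_a\le m^2\,\E Z,\qquad Z:=I\big(e^{\varepsilon(X+I-1)}-1\big).
\]
Since $Z\le2Ye^{2\varepsilon Y}$ and $\varepsilon\le\alpha/8$, (\ref{XY}) gives $m^2\E Z^2=O(M)$.

Fix $\tau\in(0,1)$. The event $\{I\ge2\}\cup\{X>\tau\}$ has probability $o(M/m^2)$, by the hypothesis and (\ref{XY}). By Cauchy--Schwarz it contributes $o(M)$ to $m^2\E Z$. On its complement $Z\le2\tau I$, and $m^2\E I\le M$. As $\tau$ is arbitrary, $\langle\sigma_a\rangle=o(1)$.

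For the second statement, $\omega(u,v)\le Y$ and $e^{\varepsilon Y}-1\le Y+\Phi(Y)$. We have $\E Y\le\Lambda^2/m=o(1)$, and $\E\Phi(Y)=o(1)$ by (\ref{XY}).\hfill$\blacksquare$

\section{The sharp lower bound for small overlaps}
\label{small}

Suppose that Theorem \ref{sharp} fails. Along a subsequence we are then in the setting of Section \ref{tools}, and there is a fixed $\xi\in(0,\rho/2)$ such that
\begin{equation}
\label{toofew}
\frac{M}{en}\le(1-4\xi)\ell,\qquad n:=(1-\xi)m .
\end{equation}
We use this $n$ as the scale. Let $\mu$ be given by Lemma \ref{regular} with $\eta=\xi/6$, and write $c_a=c_a(\mu)$. Then
\begin{equation}
\label{flat}
\mu(i)\le e^{\xi\ell}/N\quad\text{for all }i,\qquad\Delta(\mu)\le\xi\ell .
\end{equation}

Choose constants $0<c_-<c_+$ such that $c\,g(\xi c/2)\le1/e$ for $c\notin[c_-,c_+]$. Call a pool {\sl active} if $c_a\in[c_-,c_+]$, and now let $R(i)$ be the family of active pools containing $i$. For an active pool put
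\[
\Theta_a:=\exp\Big(\frac1{ec_a}\Big).
\]
These numbers are bounded by a constant $\Theta_*$. Call an item {\sl good} if
\[
Y(i):=\sum_{a\in R(i)}\log\Theta_a\le(1-3\xi)\ell .
\]
By (\ref{flat}), every good item satisfies
\begin{equation}
\label{good}
|R(i)|\le\Lambda:=ec_+\ell,\qquad n\mu(i)\prod_{a\in R(i)}\Theta_a\le e^{-2\xi\ell}.
\end{equation}

We build the defective set by a random greedy process in the tradition of \cite{Rodl,BB}. New items avoid the pools which are already positive, but only for a time adapted to the load of each pool. An extra randomization makes all the relevant rates exact, like the equalizing coin flips of \cite{MR}.

Time runs over $\tau\in[0,1]$, and active pools become {\sl marked}. Initially none is. Put
\[
y_a(\tau):=\max(1-c_a\tau,\,1/\Theta_a),\qquad h_a(\tau):=c_a/y_a(\tau).
\]
Pool $a$ is {\sl guarded} as long as $1-c_a\tau>1/\Theta_a$. Let $\chi_a(\tau)=0$ if $a$ has been marked while it was guarded, and $\chi_a(\tau)=1$ otherwise. For a family $T$ of active pools, possibly empty, define
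\begin{equation}
\label{BT}
B_T(\tau):=\sum_{i\text{ good}:\ T\subset R(i)}n\mu(i)\prod_{a\in R(i)\setminus T}\frac{\chi_a(\tau)}{y_a(\tau)},
\end{equation}
and write $B_a$ for $B_{\{a\}}$. There are two kinds of events.
\begin{itemize}
\item[(i)] Each good item $i$ is selected at rate $n\mu(i)\prod_{a\in R(i)}\chi_a/y_a$. When this happens, each unmarked $a\in R(i)$ is marked independently with probability $\min(1,c_a/B_a)$.
\item[(ii)] Each unmarked active pool $a$ is marked at the additional rate $(c_a-B_a)^+/y_a$. When this happens, an arbitrary item of $a$ is selected, and no other pool is marked.
\end{itemize}
Every marked pool contains a selected item. The items of an unmarked pool $a$ are selected in (i) at total rate $B_a/y_a$. Hence {\sl every unmarked active pool $a$ is marked at rate exactly $h_a$}, whatever the state of the process.

Let $\D$ consist of the items selected up to time $1$, together with an independent Poisson sample of intensity $\xi n\mu/2$.

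\begin{Lemma}
\label{budget}
The set $\D$ is admissible.
\end{Lemma}

\begin{Lemma}
\label{marked}
Let $x_a:=1-\exp(-\int_0^1h_a\,d\tau)$. For every item $v$, all the pools of $R(v)$ are marked by time $1$ with probability at least $\prod_{a\in R(v)}x_a$.
\end{Lemma}

\begin{claim}
\label{numeric}
For every active pool, $x_a\ge1/\Theta_a$.
\end{claim}

\begin{IEEEproof}[Proof of Theorem \ref{sharp}]
We cover the active pools of $v$ by Lemma \ref{marked}, and its other pools by the independent sample and Lemma \ref{harris}. This gives
\[
\Cost(\mu,\D)\le\frac1n\sum_{a\text{ active}}c_a\log\frac1{x_a}+\frac1n\sum_{a\text{ not active}}c_a\,g(\xi c_a/2).
\]
Every term of either sum is at most $1/e$, by Claim \ref{numeric} and the choice of $c_\pm$. So (\ref{toofew}) gives $\Cost(\mu,\D)\le(1-4\xi)\ell$. On the other hand, Lemmas \ref{cost} and \ref{budget} and (\ref{flat}) give $\Cost(\mu,\D)\ge(1-\xi-o(1))\ell$. This is a contradiction.
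\end{IEEEproof}

\subsection{Proof of Lemma \ref{budget}}

We first check that the items which are not good carry little load. We have $\E_\mu Y\le M/(en)\le(1-4\xi)\ell$. For a small constant $s>0$, Lemma \ref{regular}(b) gives
\[
\log\E_\mu e^{sY}\le s(1-4\xi)\ell+O(s^2\ell)\le s(1-\tfrac72\xi)\ell .
\]
Thus $\mu(Y>(1-3\xi)\ell+x)\le e^{-s\xi\ell/2-sx}$ for $x\ge0$. Since $|R(i)|\le ec_+Y(i)$,
\begin{equation}
\label{badload}
\sum_{a\text{ active}}\big(c_a-B_a(0)\big)=n\sum_{i\text{ not good}}\mu(i)|R(i)|=o(n).
\end{equation}

Next we show that the $B_T$ are almost constant. Let $k\ge1$ be as in (O1), and put $\zeta:=\ell^{-15}$, so that $\zeta^k=e^{-o(\ell)}$. Define the levels
\[
L_0:=2n,\qquad L_1:=2c_+,\qquad L_j:=2\zeta^{j-1}\quad(2\le j\le k+1).
\]
They satisfy $L_{j+1}=O(\zeta L_j)$.

At time $0$ we have $B_T\le L_{|T|}/2$ for $|T|\le k$. This is clear if $|T|\le1$. If $|T|\ge2$, then (O2) and (\ref{flat}) give $B_T(0)\le e^{(\xi-\rho)\ell}\le\zeta^k$. If $|T|=k+1$, then by (O1) the sum (\ref{BT}) has at most one term. In that case (\ref{good}) gives $B_T\le e^{-2\xi\ell}\le L_{k+1}$ at all times.

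Let $\tau_*$ be the first time at which
\[
|B_T(\tau)-B_T(0)|\ge\zeta^{1/3}L_{|T|}
\]
for some $T$ with $|T|\le k$, and $\tau_*=\infty$ if there is none. Before $\tau_*$ we have $B_T\le L_{|T|}$ for all $|T|\le k+1$. In particular, two given pools are marked simultaneously at rate at most $\Theta_*^2L_2=O(\zeta)$.

Fix $T$ with $|T|=j\le k$, and consider a nonzero term of (\ref{BT}), corresponding to an item $i$. Between events it grows at relative rate $\sum h_a$, where the sum is over the guarded pools $a\in R(i)\setminus T$. These pools are all unmarked, and the term drops to zero as soon as one of them is marked. By the Bonferroni inequalities, this happens at a rate between $\sum h_a-O(\Lambda^2\zeta)$ and $\sum h_a$. So, before $\tau_*$, the drift of $B_T$ is $O(\Lambda^2\zeta L_j)=o(\zeta^{1/3}L_j)$.

An event marks at most $\Lambda$ pools, and marking $a\notin T$ lowers $B_T$ by at most $\Theta_*B_{T\cup\{a\}}$. The jumps of $B_T$, up to and including time $\tau_*$, therefore have size $O(\Lambda\zeta L_j)$. Their expected total size per unit time is $O(\Lambda L_j)$. Hence the martingale part of $B_T$, stopped at $\tau_*$, has predictable quadratic variation $O(\Lambda^2\zeta L_j^2)$.

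We use Freedman's inequality in continuous time \cite[Lemma 2.1]{vdG}. It states that a martingale starting at $0$, with jumps bounded by $b$ and predictable quadratic variation at most $V$, reaches $\pm x$ with probability at most $2\exp(-x^2/(2(V+bx)))$. For $x=\zeta^{1/3}L_j/2$ this probability is
\[
\exp\big(-\Omega(\zeta^{-1/3}\Lambda^{-2})\big)=\exp(-\Omega(\ell^3)).
\]
Since $\beta$ is fixed, $\log M=O(\ell)$, and there are at most $(M+1)^k=e^{o(\ell^2)}$ families $T$. We conclude that $\Prob(\tau_*\le1)=o(e^{-\ell})$.

Before $\tau_*$, items are selected at total rate at most
\[
B_\emptyset+\Theta_*\sum_{a\text{ active}}(c_a-B_a)^+\le n+2n\zeta^{1/3}+\Theta_*\big(o(n)+2c_+M\zeta^{1/3}\big)=n+o(n),
\]
where we used (\ref{badload}) and $M=O(n\ell)$. The number of items selected before $\tau_*$, plus the size of the independent sample, is therefore dominated by a Poisson variable of mean $(1+\xi)n\le m$. The lemma follows.\hfill$\blacksquare$

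\subsection{Proof of Lemma \ref{marked} and Claim \ref{numeric}}

\begin{IEEEproof}[Proof of Lemma \ref{marked}]
Let $p_a(\tau)=1$ if $a$ is marked at time $\tau$, and $p_a(\tau)=1-\exp(-\int_\tau^1h_a)$ otherwise. An unmarked pool is marked at rate exactly $h_a$, so each $p_a$ is a martingale, and all its jumps are upward.

An event which multiplies each $p_a$ by a factor $1+z_a\ge1$ increases $\prod_{a\in R(v)}p_a$ by the relative amount $\prod_a(1+z_a)-1\ge\sum_az_a$. The drift of the product is thus at least what it would be if no two factors jumped together, namely zero. So the product is a bounded submartingale. It starts at $\prod_{a\in R(v)}x_a$, and at time $1$ it is the indicator of the event in question.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Claim \ref{numeric}]
We drop the index $a$. If $c\le1-1/\Theta$, then $x=c$, and $c\ge1/\Theta$ because $c\log(1/c)\le1/e$.

Otherwise $x=1-\Theta^{-1}e^{-(c\Theta-\Theta+1)}$, where $c\Theta-\Theta+1>0$. With $z=\Theta-1$ we must show that
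\[
c\Theta-z+\log z\ge0 .
\]
This is clear if $z\ge1$. For $0<z<1$ we use $\log(1+z)\le z/\sqrt{1+z}$ and $(1+z)^{3/2}\ge1+3z/2+z^2/4$. They give
\[
c\Theta-z+\log z=\frac{1+z}{e\log(1+z)}-z+\log z\ge F(z):=\frac1e\Big(\frac1z+\frac32+\frac z4\Big)-z+\log z .
\]
Since $1/z-1/(ez^2)\le e/4$, we have $F'\le e/4+1/(4e)-1<0$. Finally $F(1)=11/(4e)-1>0$.
\end{IEEEproof}

\section{Upper bounds via random pools}
\label{random}

We use the standard design with $L$ blocks of $q$ pools, in which every item joins one uniformly random pool of each block, independently; see \cite{ChengDu,JAS}. The second stage tests individually all the items covered by $D$, so the algorithm never errs.

\begin{IEEEproof}[Proof of Theorem \ref{upper}]
(a) Fix $\varepsilon\in(0,1)$, and let $q=\lceil ed\rceil$ and $L=\lceil(1+\varepsilon)\ell\rceil$. It suffices to consider $|D|=d$. Given the pools of the items of $D$, the other items are covered independently, each with probability at most $(d/q)^L\le e^{-L}$. For $t=\lceil3d/\varepsilon\rceil$, at least $t$ of them are covered with probability at most
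\[
\big(eNe^{-L}/t\big)^t\le e^{-\varepsilon\ell t}\le e^{-3d\ell}.
\]
There are at most $e^{d(\ell+1)}$ sets $D$. So with probability $1-o(1)$ the algorithm uses at most $qL+d+t=(e(1+\varepsilon)+o(1))d\ell$ tests for every $D$.

The expected number of pairs of items sharing $k+1$ pools is at most $N^2(L/q)^{k+1}$. This is $o(1)$ for a constant $k$ with $(k+1)(1-\beta)>2$, which gives (O1). Two pools of the same block are disjoint. Two pools of different blocks share a binomial number of items with mean at most $N/d^2$. By the Chernoff bound, (O2) holds with probability $1-o(1)$ for any fixed $0<\rho<\min(1,(1-\beta)/\beta)$.

If $\beta<1/2$, the expected number of pairs of items sharing two pools is at most $N^2L^2/q^2=o(N)$. We then start with $2N$ items, which changes $\ell$ by $\log2$, and delete one item from each such pair. With probability $1-o(1)$ at least $N$ items remain, and their design has girth at least $6$. Letting $\varepsilon\to0$ slowly completes the proof of (a).

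(b) Take $q=\lceil d/\kappa\rceil$ and $L=\lceil(1+\varepsilon)\ell/\kappa\rceil$. For a fixed $D$, an item outside $D$ is covered with probability at most
\[
\big(1-(1-1/q)^d\big)^L=\big(\tfrac12+o(1)\big)^L=e^{-(1+\varepsilon+o(1))\ell}.
\]
The expected number of tests is therefore at most $qL+d+o(d)=(1+\varepsilon+o(1))\,d\ell/\kappa^2$. Again we let $\varepsilon\to0$ slowly.
\end{IEEEproof}

\end{document}
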